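\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\ve}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
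\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Joint distribution of $2$-ramification torsion modules]{On the joint distribution of the $2$-ramification torsion modules of $\BQ(\sqrt{\pm l})$ and $\BQ(\sqrt{\pm 2l})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_2(m)$ be the order of the torsion subgroup of the Galois group of the maximal abelian pro-$2$ extension of $\BQ(\sqrt m)$ unramified outside $2$. Li, Ouyang and Xu conjectured Cohen--Lenstra laws for $t_2(\pm l)$ and $t_2(\pm 2l)$ as $l$ runs over the primes. We prove the first case of both imaginary conjectures: among the primes $l\equiv 1\pmod{16}$, the conditions $t_2(-l)=8$ and $t_2(-2l)=4$ are equivalent and have density $3/4$. More generally, we determine the joint distribution of the conditions $8\mid t_2(l)$, $8\mid t_2(2l)$, $16\mid t_2(-l)$ and $8\mid t_2(-2l)$ in every arithmetic progression of such primes. As applications we obtain the joint distribution of the $16$-ranks of the class groups of $\BQ(\sqrt{-l})$ and $\BQ(\sqrt{-2l})$, and a density theorem for the $8$-rank of tame kernels. The analytic input is an unconditional power-saving bound for a product of two spins in $\BQ(\zeta_8)$. The higher cases of the conjectures remain open.
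\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $F$ be a number field and $M$ its maximal abelian pro-$2$ extension unramified outside $2$. The torsion subgroup $\CT_2(F)$ of $\Gal(M/F)$ is a basic object of abelian $2$-ramification theory. For $F=\BQ(\sqrt m)$ we denote this group by $\CT_2(m)$, its order by $t_2(m)$, and the $2$-part of the class number by $h_2(m)$.

Let $l\equiv 1\pmod 8$ be a prime. The four groups $\CT_2(\pm l)$ and $\CT_2(\pm 2l)$ are then cyclic and nontrivial. Li, Ouyang and Xu \cite[Conjecture 4.3]{LOX} predicted the following densities for all $i\geq 0$:
\begin{align}
\label{eq:real} &t_2(l)=2^{i+1},\quad t_2(2l)=2^{i+1}: &&\text{each } 2^{-i-1} \text{ among the primes } l\equiv 1\ (\mathrm{mod}\ 8);\\
\label{eq:imag} &t_2(-l)=2^{i+3},\quad t_2(-2l)=2^{i+2}: &&\text{each } 3\cdot 4^{-i-1} \text{ among the primes } l\equiv 1\ (\mathrm{mod}\ 16).
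\end{align}
Smith's method \cite{Smi} needs discriminants with many prime factors, so it does not apply to these families. For class groups in such families, the densities of the $16$-ranks were found by Milovic \cite{Mil}, Koymans--Milovic \cite{KM1} and Koymans \cite{Koy}. From these results Li, Ouyang and Xu deduced \eqref{eq:real} for $i=0,1$. To our knowledge no case of \eqref{eq:imag} has been proved. Our first result is the case $i=0$, together with a lower bound for $i=1$.

\begin{thm}\label{thm:imag}
Let $a$ and $q$ be coprime positive integers with $16\mid q$ and $a\equiv 1\pmod{16}$. For a prime $l\equiv 1\pmod{16}$, one has $t_2(-l)=8$ if and only if $t_2(-2l)=4$, and
\begin{equation}
\lim_{X\to\infty}\frac{\#\{l\leq X:\ l\equiv a \pmod q,\ t_2(-l)=8\}}{\#\{l\leq X:\ l\equiv a\pmod q\}}=\frac34 .
\end{equation}
Moreover, each of the conditions $t_2(-l)=16$ and $t_2(-2l)=8$ has lower density at least $1/8$ among the primes $l\equiv a\pmod q$.
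\end{thm}

\begin{remark}
In particular none of these four conditions is a congruence condition on $l$. This was observed numerically in \cite[Remark 3.2]{LOX}.
\end{remark}

Theorem~\ref{thm:imag} comes from a joint law for the four groups, which is the main result of this paper. Let $\CP$ be the set of primes $l\equiv 1\pmod{16}$ modulo which $2$ is a fourth power. For $l\in\CP$ define $e_1(l),e_2(l),e_3(l)\in\{\pm1\}$ by
\[
e_1(l)=1\iff 8\mid t_2(l),\qquad e_2(l)=1\iff 8\mid t_2(2l),\qquad e_3(l)=1\iff 16\mid t_2(-l).
\]

\begin{thm}[Joint distribution]\label{thm:joint}
Let $a$ and $q$ be as in Theorem~\ref{thm:imag}.

$(1)$ The primes outside $\CP$ have density $1/2$ among the primes $l\equiv a\pmod q$, and for them
\[
\bigl(t_2(l),\,t_2(2l),\,t_2(-l),\,t_2(-2l)\bigr)=(2,2,8,4).
\]

$(2)$ For each of the eight triples of signs, the primes $l\in\CP$ at which $(e_1,e_2,e_3)$ takes this value have density $1/16$ among the primes $l\equiv a\pmod q$.

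$(3)$ If $e$ is any of $e_1,\ e_2,\ e_3,\ e_1e_2,\ e_1e_3,\ e_2e_3$, then
\begin{equation}
\sum_{\substack{l\leq X,\ l\in\CP\\ l\equiv a\ (\mathrm{mod}\ q)}}e(l)\ll_q X^{1-1/200000}.
\end{equation}
\end{thm}

We also obtain the following results.
\begin{itemize}
\item (Theorem~\ref{thm:real}) The cases $i=0,1$ of \eqref{eq:real} hold in every progression inside $1\bmod 8$. For moduli $2^k$ this was suggested in \cite[Remark 4.4(4)]{LOX}.
\item (Corollary~\ref{cor:class}) The primes $l$ with $16\mid h_2(-l)$ and $16\mid h_2(-2l)$ have density $1/64$.
\item (Corollary~\ref{cor:K2}) The primes $l$ for which the tame kernel of $\BQ(\sqrt{-2l})$ has an element of order $8$ have density $1/32$.
\end{itemize}

We briefly describe the proof. In \S2 we express $e_3$ as a Jacobi symbol. In \S3 and \S4 we show that, up to congruence factors, $e_1$ and $e_2$ are spins of a prime of $\BQ(\zeta_8)$ with respect to two different involutions, and that $e_3$ is their product. Spins were introduced by Friedlander and Iwaniec \cite{FI} and by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}, whose sieve we use. The sums of $e_1$ and $e_2$ are twists of those in \cite{Koy} and \cite{KM1}; the bound in \cite{Koy} saves a factor $\exp((\log X)^{0.1})$. The sum of $e_3$ alone is of the kind treated over $\BQ(\sqrt2)$ in \cite{Mil}.

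The joint law needs the product of the two spins with an arbitrary congruence twist in $\BQ(\zeta_8)$. The method of \cite{FIMR} then leads to character sums of length $H$ and modulus about $H^4$, just outside the range of Burgess's bound. Sums of this kind are the reason for the conjecture on short character sums assumed in \cite{KM2,KM3}. Instead of summing in one fixed direction, we vary the direction and keep only the lines on which the modulus has a convenient factorization. A variance estimate shows that these lines cover the lattice evenly. On each of them the $q$-analogue of van der Corput's method \cite{HB,GR} applies.

These results fall short of the full conjectures. We do not prove \eqref{eq:imag} for $i\geq1$, nor \eqref{eq:real} for $i\geq2$. For $i=1$ in \eqref{eq:imag}, Theorem~\ref{thm:imag} places the lower and upper densities in $[1/8,1/4]$, and the predicted value is $3/16$.

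\section{A criterion for $\CT_2(-l)$ and $\CT_2(-2l)$}

\subsection{Notations} The following conventions hold throughout.

(1) The letter $l$ denotes a prime $\equiv1\pmod 8$, except in \S4.3. We write
\begin{equation}\label{eq:uv}
l=u^2-2v^2=2g^2-h^2,\qquad u>0,\quad u\equiv1\ (\mathrm{mod}\ 4),\quad g=u+v,\quad h=u+2v .
\end{equation}
Then $v$ is even and nonzero, $g>0$, and $\gcd(u,v)=\gcd(g,h)=1$.

(2) The Jacobi symbol is $\leg{\cdot}{\cdot}$. For a quadratic residue $n$ modulo $l$, the sign $\leg nl_4$ is congruent to $n^{(l-1)/4}$. The quadratic Hilbert symbols of $\BQ_2$ and of a completion $F_\fp$ are $(\cdot,\cdot)_2$ and $(\cdot,\cdot)_\fp$. We use freely that $(z,c)_\fp=(Nz,c)_2$ for $c\in\BQ_2^\times$.

(3) The letter $N$ denotes the absolute norm from the field under consideration, and $\ve$ is an arbitrarily small positive number.

If $4\mid v$, the symbol $\leg v\cdot$ has period $|v|$ on positive odd integers. Hence
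\begin{equation}\label{eq:hg}
\leg hg=\leg vg=\leg vu\qquad\text{if } 4\mid v .
\end{equation}

\subsection{Known criteria}
The following is contained in \cite[Theorem 3.1, Propositions 3.6 and 3.9]{LOX}. Its first two parts rest on work of Leonard--Williams \cite{LW}, Williams \cite{Wil} and Kaplan--Williams \cite{KW}. In \cite{LOX} the integers $v$ and $h$ are taken positive, but their signs do not affect the statements.

\begin{prop}\label{prop:known}
The four groups $\CT_2(\pm l)$, $\CT_2(\pm2l)$ are cyclic and nontrivial, and $4$ divides $h_2(-l)$ and $h_2(-2l)$.

$(1)$ One has $t_2(l)=2\iff h_2(-l)=4\iff g\equiv3\pmod 4$. If $g\equiv1\pmod4$, put $A(l)=\leg{2h}g\leg gl_4$. Then
\[
h_2(-l)=8\iff A(l)=-1,\qquad t_2(l)=4\iff(-1)^{\frac{l-1}8}A(l)=-1 .
\]

$(2)$ One has $t_2(2l)=2\iff h_2(-2l)=4\iff u\equiv5\pmod 8$. If $u\equiv1\pmod8$, put $B(l)=\leg ul_4$. Then
\[
h_2(-2l)=8\iff B(l)=-1,\qquad t_2(2l)=4\iff(-1)^{\frac{l-1}8}B(l)=-1 .
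\]

$(3)$ If $l\equiv1\pmod{16}$, then $8\mid t_2(-l)$ and $4\mid t_2(-2l)$.
\end{prop}

Reducing \eqref{eq:uv} modulo $16$ gives
\begin{equation}\label{eq:same}
u\equiv1\ (\mathrm{mod}\ 8)\iff4\mid v\iff g\equiv1\ (\mathrm{mod}\ 4)\qquad\text{if } l\equiv1\ (\mathrm{mod}\ 16).
\end{equation}

\subsection{The imaginary case}

\begin{thm}\label{thm:crit}
Let $l\equiv1\pmod{16}$. Then $t_2(-l)\leq2h_2(-l)$ and $t_2(-2l)\leq h_2(-2l)$, and the following are equivalent:
\begin{enumerate}
\item $16\mid t_2(-l)$;
\item $8\mid t_2(-2l)$;
\item $g\equiv1\pmod4$ and $(-1)^{\frac{l-1}{16}}\leg{2h}{g}=1$.
\end{enumerate}
\end{thm}

\begin{proof}
We carry the id\`elic method of \cite[Theorem 3.1]{LOX} one step further. Let $F$ be $\BQ(\sqrt{-l})$ or $\BQ(\sqrt{-2l})$, let $\fp$ be its prime above $2$, and put $\CA=\Gal(M/F)\cong\BZ_2^2\times\CT_2(F)$. The field $F_\fp$ is $\BQ_2(\sqrt{-1})$ or $\BQ_2(\sqrt{-2})$ respectively. Class field theory gives an exact sequence
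\[
1\to U_\fp/\{\pm1\}\to\CA\to\Cl(F)[2^\infty]\to1,
\]
where $U_\fp$ is the group of local units. The torsion of the first term has order $2$ or $1$ respectively. This proves the two inequalities. If $g\equiv3\pmod4$, both $2$-class numbers equal $4$ by \eqref{eq:same} and Proposition~\ref{prop:known}, so all three statements fail. We therefore assume $u\equiv1\pmod8$ and $4\mid v$.

Let $\rho\in1+8\BZ_2$ be a square root of $l$. Since $(u-\rho)(u+\rho)=2v^2$ is divisible by $32$, we have $u\equiv\rho\pmod{16}$. Thus $(u+\rho)/2=x^2$ for some $x\in\BZ_2^\times$. With $y=v/(2x)\in2\BZ_2$ we get
\begin{equation}\label{eq:xy}
u=x^2+2y^2,\qquad \rho=x^2-2y^2,\qquad v=2xy .
\end{equation}
From $x^2=\rho+2y^2$ it follows that
\begin{equation}\label{eq:x2}
(x,2)_2=(-1)^{\frac{x^2-1}8}=(-1)^{\frac{l-1}{16}+\frac v4}=(-1)^{\frac{l-1}{16}}\leg2g .
\end{equation}

Let $\fa$ be an ideal prime to $2$ and $z\in F_\fp^\times$. Write $\langle\fa,z\rangle\in\CA$ for the Artin symbol of an id\`ele which has component $z$ at $\fp$ and divisor $\fa$ elsewhere. It is trivial when $z\in F^\times$ and $\fa$ is the odd part of $(z)$.

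Put $(\alpha,n)=(h+\sqrt{-l},\,g)$ for the first field, and $(\alpha,n)=(2v+\sqrt{-2l},\,u)$ for the second. Then $N\alpha=2n^2$, and $\alpha,\bar\alpha$ have no common odd prime factor. So $(\alpha)=\fp\fn^2$ with $\CO_F/\fn\cong\BZ/n\BZ$. The elements $-1,2,\alpha$ are independent modulo squares, and their square roots lie in $M$. They therefore give a basis of $\mathrm{Hom}(\CA,\{\pm1\})$.

Below we find $z$ with $Nz=n$ such that $b=\langle\fn,z\rangle$ has order $8$ in the first case and $4$ in the second. Since $\CT_2(F)$ is cyclic, it is larger than the group generated by $b$ exactly when $b$ is a square in $\CA$. This happens exactly when $b$ fixes $\sqrt{-1}$, $\sqrt2$ and $\sqrt\alpha$. For $c\in\{-1,2\}$, the element $b$ acts on $\sqrt c$ by $(n,c)_2\leg cn=1$. As $\alpha$ equals $2\bar\alpha$ up to a square, $b$ acts on $\sqrt\alpha$ by
\begin{equation}\label{eq:action}
(z,\alpha)_\fp\leg{2\bar\alpha}{\fn}=(z,\alpha)_\fp\leg{2(\alpha+\bar\alpha)}{n}=(z,\alpha)_\fp\leg hg .
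\end{equation}
For the second field the last step uses \eqref{eq:hg} and $u\equiv1\pmod8$. By \eqref{eq:x2} and \eqref{eq:action}, it remains to construct $z$ and to show that $(z,\alpha)_\fp=(x,2)_2$.

(i) Let $F=\BQ(\sqrt{-l})$, and put $i=\sqrt{-l}/\rho$ and $z=x+y-yi$. By \eqref{eq:xy}, $Nz=g$ and $\alpha=(1+i)z^2$. Hence $b^{-2}=\langle1,1+i\rangle$. The square of this element is $\langle1,2i\rangle=\langle1,i\rangle$, which has order $2$. So $b$ has order $8$.

Write $z=(x+y)(1-\tau i)$ with $\tau=y/(x+y)$. The Steinberg relation applied to $(1-\tau i)+\tau(1+i)=1+\tau$ gives
\[
(1-\tau i,1+i)_\fp=\bigl(1+\tau^2,\tau(1+\tau)\bigr)_2\,(1+\tau,2)_2 .
\]
Therefore $(z,\alpha)_\fp=(z,1+i)_\fp=\bigl(1+\tau^2,\tau(1+\tau)\bigr)_2\,(x+2y,2)_2$. If $4\mid y$, the two factors are $1$ and $(x,2)_2$. Otherwise they are $-1$ and $-(x,2)_2$.

(ii) Let $F=\BQ(\sqrt{-2l})$, and put $s=\sqrt{-2l}/\rho$ and $z=x-ys$. Then $s^2=-2$, $Nz=u$ and $\alpha=sz^2$. Let $\fl$ be the prime above $l$. The element $-\alpha\sqrt{-2l}/2=\rho z^2$ of $F$ generates $\fl\fn^2$, so $b^{-2}=\langle\fl,\rho\rangle$. This element has trivial square, and it is nontrivial because $\fl$ is not principal. So $b$ has order $4$.

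With $\tau=y/x$, the Steinberg relation gives $(1-\tau s,s)_\fp=(1-\tau s,\tau)_\fp=(1+2\tau^2,\tau)_2$. This is $1$, because $1+2\tau^2\equiv1\pmod8$. Hence $(z,\alpha)_\fp=(x,s)_\fp=(x,2)_2$.
\end{proof}

For example, for $l=113,257,337,353$ one may take $(u,v)=(25,16),(17,4),(25,12),(49,32)$. The theorem gives $t_2(-l)=8$ for the first two primes and $16\mid t_2(-l)$ for the last two.

\section{Sums of spins in $\BQ(\zeta_8)$}

\subsection{The two spins}
Let $\zeta=e^{2\pi i/8}$, $K=\BQ(\zeta)$ and $\CO=\BZ[\zeta]$. The ring $\CO$ is a principal ideal domain whose units are generated by $\zeta$ and $\eta=1+\sqrt2$. Define automorphisms by $\sigma_1\zeta=\zeta^5$ and $\sigma_2\zeta=\zeta^3$. The fixed field $k_j$ of $\sigma_j$ has ring of integers $\CO_j=\BZ[\omega_j]$, where $\omega_1=\zeta^2$ and $\omega_2=\zeta+\zeta^3=\sqrt{-2}$.

For $w=a+b\zeta+c\zeta^2+d\zeta^3$, let $\|w\|=\max(|a|,|b|,|c|,|d|)$. Write $w\bar w=u+v\sqrt2$ and $w=x_j+y_j\zeta$ with $x_j,y_j\in\CO_j$. Explicitly,
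\begin{equation}\label{eq:coords}
\begin{aligned}
u&=a^2+b^2+c^2+d^2, & x_1&=a+c\omega_1, & x_2&=a+c+d\omega_2,\\
v&=a(b-d)+c(b+d),\quad & y_1&=b+d\omega_1,\quad & y_2&=b-d+c\omega_2 .
\end{aligned}
\end{equation}

We call $w$ \emph{normalized} if $w\equiv1\pmod{\sqrt2}$ and $u\equiv1\pmod4$. On odd elements, multiplication by $\zeta$ switches the first condition only, and multiplication by $\eta$ switches the second only. So exactly one of $w,\zeta w,\eta w,\zeta\eta w$ is normalized. A normalized element of prime norm $l$ gives a representation \eqref{eq:uv}.

Let $\leg\cdot\cdot_\nu$ be the $\nu$-th power residue symbol of $K$. Put $\nu_1=4$ and $\nu_2=8$, and for odd $w$ define
\[
S_j(w)=\leg{\sigma_jw}{w}_{\nu_j}\qquad(j=1,2).
\]
The aim of this section is the following theorem.

\begin{thm}\label{thm:spin}
Let $S$ be one of $S_1$, $S_2$, $S_1S_2$, and let $f$ be a function on the primes $l\equiv1\pmod8$. Suppose there is a periodic function $\phi$ on $\CO$ such that $f(Nw)=\phi(w)S(w)$ for every normalized $w$ of prime norm. Then
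\[
\sum_{l\leq X}f(l)\ll_\phi X^{1-1/200000}.
\]
\end{thm}

We use power reciprocity in the following form. There is a power $Q_0$ of $2$ such that, for $\nu\mid8$, odd $w$ and $\gamma=(1-\zeta)^k\gamma'$ with $\gamma'\in\CO$ odd,
\begin{equation}\label{eq:recip}
\leg\gamma w_\nu=\mu\cdot\leg w{\gamma'}_\nu .
\end{equation}
Here $\mu$ is a root of unity that depends only on $\nu$, $k$ and the classes of $w$ and $\gamma'$ modulo $Q_0$.

Part (1) of the next lemma is a variant of the field lowering in \cite[\S3.2]{KM1}.

\begin{lem}\label{lem:basic}
$(1)$ For $y\in\CO_j$ and an odd ideal $\fq$ of $\CO_j$, the symbol $\leg y{\fq\CO}_{\nu_j}$ equals the quadratic residue symbol $\leg y\fq_{k_j}$ of $k_j$.

$(2)$ For odd $w,z$ one has $S_j(wz)=\mu\,S_j(w)S_j(z)\leg w{\sigma_jz}_2$, where the root of unity $\mu$ depends only on $w$ and $z$ modulo $Q_0$.
\end{lem}

\begin{proof}
Every $\nu_j$-th root of unity $\xi$ satisfies $\xi\cdot\sigma_j\xi=\xi^{\nu_j/2}$. This proves (1) for primes $\fq$ that split in $K$. If $\fq$ is inert, then $N\fq\equiv5\pmod8$ for $j=1$ and $N\fq\equiv3\pmod8$ for $j=2$. So $(N\fq^2-1)/\nu_j$ is an odd multiple of $(N\fq-1)/2$, and (1) follows from Euler's criterion.

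In (2), the cross terms are $\leg{\sigma_jw}z_{\nu_j}=\sigma_j\leg w{\sigma_jz}_{\nu_j}$ and $\leg{\sigma_jz}w_{\nu_j}=\mu\leg w{\sigma_jz}_{\nu_j}$. The same identity for $\xi$ evaluates their product.
\end{proof}

For two functions on normalized elements of prime norm, we write $f\doteq f'$ if $f/f'$ is a root of unity that depends only on $w$ modulo a fixed power of $2$.

\begin{prop}\label{prop:identify}
One has $S_j(w)^2\doteq1$, $\ \leg uw_4\doteq S_1(w)$ and $\leg vu\doteq S_1(w)S_2(w)$.
\end{prop}

\begin{proof}
The element $x_j$ is odd because $w$ is normalized. Since $Nw$ is prime, $y_j$ is nonzero and prime to $x_j$. We have $\zeta\,\sigma_jw\equiv(\zeta-\sigma_j\zeta)x_j\pmod w$. Hence \eqref{eq:recip} and Lemma~\ref{lem:basic}(1) give
\begin{equation}\label{eq:kubota}
S_j(w)\doteq\leg{x_j}w_{\nu_j}\doteq\leg w{x_j}_{\nu_j}=\leg{\zeta y_j}{x_j}_{\nu_j}\doteq\leg{y_j}{x_j}_{k_j}=\pm1 .
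\end{equation}
This proves the first claim. Since $2u\equiv\sigma_1w\cdot\sigma_2w\pmod w$, we get $\leg uw_4\doteq S_1S_2^2\doteq S_1$.

For the third claim, regard \eqref{eq:coords} as polynomials in $a,b,c,d$. In $\Br(\BQ(a,b,c,d))$ consider the sum of quaternion classes
\[
\CB=(u,v)+\bigl(Ny_1\cdot Ny_2,\ (b-d)v\bigr)+\cores_{k_1/\BQ}(x_1,y_1)+\cores_{k_2/\BQ}(x_2,y_2).
\]
We compute its residues on affine $4$-space over $\BZ[1/2]$.
\begin{itemize}
\item Along $v=0$ the residue is $u\,Ny_1Ny_2$. It is a square, by the identity
\[
(b-d)^2u-Ny_1Ny_2=v\cdot\bigl(a(b-d)-c(b+d)\bigr),
\]
which is also used in \cite[\S5]{Koy}.
\item The divisor $Ny_j=0$ has the same function field as the hyperplane $y_j=0$ over $k_j$, and the residue there is $(b-d)vx_j$. It is a square, since $v\equiv(b-d)x_j\pmod{y_j}$.
\item Along $b=d$ the residue is $Ny_1Ny_2=(2bc)^2$.
\end{itemize}
Thus $\CB$ can ramify only along $u=0$ and $Nx_j=0$. There its residues are those of $(u,v)$ and $\cores(x_j,y_j)$ respectively.

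We now use purity \cite{Ces}: on a regular integral scheme over $\BZ[1/2]$, a class of order $2$ in the Brauer group of the function field extends to the scheme if all its residues are trivial. In particular $\CB\in\Br(Y)$, where $Y\subset\mathbb A^4_\BQ$ is given by $u\,Nx_1Nx_2\neq0$. We compute the local invariants of $\CB$ at our point $w$, writing them as signs.

Let $p$ be odd, and let $\Lambda$ be the localization of $\BZ_p[a,b,c,d]$ at the point $w\bmod p$. Subtract from $\CB$ the class $(u,v)$ if $p\mid u(w)$. Subtract also $\cores_{k_{j,\fq}/\BQ_p}(x_j,y_j)$ for each prime $\fq\mid p$ of $k_j$ that divides $x_j(w)$. By coprimality, the second entry of every subtracted symbol is a unit at our point. So the difference has no residues on $\Lambda$ and lies in $\Br(\Lambda)$. Its value at $w$ lies in $\Br(\BZ_p)=0$. The invariant of $\CB(w)$ at $p$ is therefore the product of the subtracted tame symbols. The product over all odd $p$ is
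\[
\leg vu\leg{y_1}{x_1}_{k_1}\leg{y_2}{x_2}_{k_2}.
\]

The set $Y(\mathbb R)$ is the complement of two planes in $\mathbb R^4$. It is connected, so the real invariant is constant. The $2$-adic invariant is locally constant on $Y(\BQ_2)$, which contains the compact set $w\equiv1\pmod{\sqrt2}$. On this set it therefore depends only on $w$ modulo a fixed power of $2$. The product of all invariants is $1$, and \eqref{eq:kubota} completes the proof.
\end{proof}

\subsection{Bilinear sums}
The argument here is the standard one from \cite{FI,FIMR}.

\begin{prop}\label{prop:II}
Let $w$ and $z$ run over generators of the odd ideals of norm at most $W$ and $Z$ respectively, one for each ideal, chosen with $\|w\|\ll W^{1/4}$ and $\|z\|\ll Z^{1/4}$. If $\phi$ is periodic and $|\alpha_w|,|\beta_z|\leq1$, then
\[
\sum_{w,z}\alpha_w\beta_z\,\phi(wz)S(wz)\ll_{\phi,\ve}(W+Z)^{\frac1{24}}(WZ)^{\frac{23}{24}+\ve}.
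\]
\end{prop}

\begin{proof}
We may assume $Z\leq W$. Let $\gamma(z)$ be $\sigma_1z$, $\sigma_2z$ or $\sigma_1z\cdot\sigma_2z$, according to the choice of $S$. After splitting into residue classes, Lemma~\ref{lem:basic}(2) reduces us to $\Sigma=\sum\alpha_w\beta_z\leg w{\gamma(z)}_2$ with new coefficients bounded by $1$. By H\"older's inequality,
\[
|\Sigma|^{12}\ll Z^{11}\sum_z\Bigl|\sum_w\alpha_w\leg w{\gamma(z)}_2\Bigr|^{12}=Z^{11}\sum_{\|w\|\ll W^3}\alpha'_w\sum_z\beta'_z\leg w{\gamma(z)}_2,
\]
where $\alpha'_w\ll W^\ve$ and $|\beta_z'|\leq1$. Cauchy's inequality gives
\[
|\Sigma|^{24}\ll Z^{22}W^{12+\ve}\sum_{z,z'}\Bigl|\sum_{\|w\|\ll W^3}\leg w{\gamma(zz')}_2\Bigr| .
\]
There are $O(Z^{1+\ve})$ pairs for which $N(zz')$ is squarefull. For any other pair, some rational prime divides $N(zz')$ exactly once. This prime splits completely in $K$, so the ideal $(\gamma(zz'))$ is not a square. The character is then nonprincipal, and it has period $N(zz')\leq Z^2$ in each coordinate. Hence the inner sum is $O(W^9Z^2)$. Altogether $|\Sigma|^{24}\ll W^{24+\ve}Z^{23}$.
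\end{proof}

\subsection{Linear sums}
We first record the form of the $q$-analogue of van der Corput's method that we need.

\begin{lem}\label{lem:vdc}
Let $r$ be odd and squarefree, and let $V\leq L$ be positive integers. For $1\leq i\leq k$, let $f_i$ be a function on $\BZ$ with $|f_i|\leq1$, having a period $r_i\leq L/V$ prime to $r$. Then for any interval $I$ of length at most $L$,
\[
\sum_{n\in I}f_1(n)\cdots f_k(n)\leg nr\ll_{k,\ve}Lr^\ve\Bigl(\frac1V+\frac1{\sqrt r}+\frac{\sqrt r}L\Bigr)^{1/2^k}.
\]
\end{lem}

\begin{proof}
Call the sum $\Sigma$, and put $G(n)=1_I(n)\leg nr$. Replace $n$ by $n+\sum m_ir_i$ and average over $1\leq m_i\leq V$. The factor $f_i$ does not depend on $m_i$, and $n$ stays in an interval of length $O_k(L)$. So $k$ applications of Cauchy's inequality give
\[
\Bigl|\frac\Sigma L\Bigr|^{2^k}\ll\frac1{LV^{2k}}\sum_{m^0,m^1\in[1,V]^k}\ \sum_n\ \prod_{\omega\in\{0,1\}^k}G\Bigl(n+\sum_im_i^{\omega_i}r_i\Bigr).
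\]
Put $E=\prod_i(m_i^0-m_i^1)$. The terms with $E=0$ contribute $O(1/V)$.

In the other terms, the inner sum is a sum of $\leg{P(n)}r$ over an interval, where $P(n)=\prod_\omega(n+\sum m_i^{\omega_i}r_i)$. Suppose $P$ is a square modulo a prime $p\mid r$. Then its roots have even multiplicities. Hence $\prod_i(\xi^{m_i^0r_i}+\xi^{m_i^1r_i})=0$ for a primitive $p$-th root of unity $\xi\in\overline{\BF}_2$, which forces $p\mid E$. Completion and Weil's bound now show that the inner sum is
\[
\ll r^\ve\gcd(E,r)^{1/2}\bigl(Lr^{-1/2}+r^{1/2}\bigr).
\]
The average of $\gcd(E,r)$ over the terms with $E\neq0$ is $O(r^\ve)$, and the lemma follows.
\end{proof}

The next proposition is the main analytic step.

\begin{prop}\label{prop:I}
Let $\Omega$ be a subset of the cube $C=\{\|w\|\leq H\}$ in $\CO\otimes\mathbb R$ that meets every line in $O(1)$ intervals. Let $\psi$ be a function on $\CO$ with $|\psi|\leq1$, supported on odd elements. Suppose $\psi$ has a period $R\leq H^{1/50}$ divisible by $Q_0$. Then
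\[
\sum_{w\in\Omega\cap\CO}\psi(w)S(w)\ll H^{4-1/1000}.
\]
\end{prop}

\begin{proof}
We treat $S=S_2$ and $S=S_1S_2$. For $S=S_1$ one exchanges the roles of $k_1$ and $k_2$. Assume $H$ is large, and put $T=H^{1/1000}$.

\medskip
\noindent(1) \emph{Directions.} For each prime $\equiv1\pmod8$ in $[T^4,2T^4]$, choose $t\in\CO$ of that norm with $\|t\|\asymp T$. The set $\CU$ of these elements has $\gg T^3$ members. Put
\[
\Delta_j(w,t)=\frac{t\,\sigma_jw-w\,\sigma_jt}{\sigma_j\zeta-\zeta}=x_j(t)y_j(w)-y_j(t)x_j(w)\in\CO_j .
\]
This form is $\CO_j$-bilinear and alternating. Since $Nt$ is prime, $\Delta_j(\cdot,t)$ maps $\CO$ onto $\CO_j$ with kernel $\CO_jt$. In particular it takes each value $O(H^2)$ times on $C$. For distinct $t,t'\in\CU$ the norm of $t/t'$ is not a square, so $\Delta_j(t,t')\neq0$.

\medskip
\noindent(2) \emph{Weights.} Consider triples $(\fm_1,\fm_2,\fm_3)$ of prime ideals of degree one, with $\fm_1,\fm_2\subset\CO_1$ and $\fm_3\subset\CO_2$, such that
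\[
N\fm_1\in[H^{0.6},2H^{0.6}],\qquad N\fm_2\in[H^{0.5},2H^{0.5}],\qquad N\fm_3\in[H^{0.1},2H^{0.1}].
\]
Let $\kappa$ be the sum of $(N\fm_1N\fm_2N\fm_3)^{-1}$ over all such triples, so that $\kappa\gg(\log H)^{-3}$. Define $\kappa\lambda_t(w)$ to be the number of triples with
\begin{equation}\label{eq:div}
\fm_1\fm_2\mid\Delta_1(w,t),\qquad\fm_3\mid\Delta_2(w,t),
\end{equation}
except that $\lambda_t(w)=0$ if one of the $\Delta_j(w,t)$ vanishes. Then $\lambda_t$ is constant on each line $w+\BZ t$, and $\lambda_t\ll(\log H)^3$ on $C$.

Fix $t\neq t'$ and two triples. The conditions \eqref{eq:div} for $t$ with the first triple, and for $t'$ with the second, define a sublattice of $\CO$. The map $w\mapsto(\Delta_j(w,t),\Delta_j(w,t'))$ has determinant $\pm\Delta_j(t,t')$, whose norm is nonzero and $O(T^4)$. So this map is bijective modulo every power of the rational primes involved. The primes for $j=1$ and for $j=2$ are distinct. Hence the index of the sublattice is the product of the six norms.

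Let $\mu$ and $\mu'$ generate $\fm_1\fm_2$ and $\fm_1'\fm_2'$. The sublattice contains
\[
N\fm_3\,N\fm_3'\cdot(\mu't\,\CO_1+\mu t'\CO_1),
\]
and therefore contains four independent vectors of length $O(H^{0.75}T)$. So the proportion of lattice points of $C$ that lie in it is the reciprocal of its index, up to a factor $1+O(H^{-0.2})$. The same holds when the second triple is omitted. The $O(H^2)$ points at which some $\Delta_j(w,t)$ vanishes would have contributed $O(H^{3.3})$ to $\sum\lambda_t$. Writing $|C|$ for the number of lattice points in $C$, we obtain
\[
\sum_{w\in C}\lambda_t(w)=|C|\bigl(1+O(H^{-0.2})\bigr),\qquad\sum_{w\in C}\lambda_t(w)\lambda_{t'}(w)\leq|C|\bigl(1+O(H^{-0.2})\bigr).
\]
Consequently
\[
\sum_{w\in C}\Bigl(1-\frac1{\#\CU}\sum_{t\in\CU}\lambda_t(w)\Bigr)^2\ll H^4\Bigl(H^{-0.2}+\frac{(\log H)^6}{\#\CU}\Bigr)\ll\frac{H^4}{T^2}.
\]
By Cauchy's inequality, it suffices to prove for each $t\in\CU$ that
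\begin{equation}\label{eq:goal}
\sum_{w\in\Omega\cap\CO}\lambda_t(w)\psi(w)S(w)\ll H^4/T .
\end{equation}

\medskip
\noindent(3) \emph{Removing bad lines.} Fix $t$, and put $\Delta_j=\Delta_j(w,t)$ and $D_j=N\Delta_j\ll H^2T^2$. We may assume $D_1D_2\neq0$. We discard the lines $w+\BZ t$ that have one of the following properties.
\begin{itemize}
\item[(a)] $t\mid w$. This concerns $O(H^4/T^4)$ points of $C$.
\item[(b)] $D_2<H$, or the squarefull part of $D_2$ exceeds $H^{0.1}$. This leaves $O(H^{1.95+\ve}T^2)$ values of $\Delta_2$, hence $O(H^{3.96})$ points.
\item[(c)] Some squarefree $m>H^{0.1}$ prime to $2Nt$ divides both $D_1$ and $D_2$.
\end{itemize}
To count (c), move along a line $w+n\omega_1t$. There $D_1$ is constant, so $m$ has $O(H^\ve)$ possible values. Also $D_2$ is a quadratic polynomial in $n$, whose leading coefficient is the norm of
\[
\Delta_2(\omega_1t,t)=-2\omega_1t\,\sigma_2t/(\sigma_2\zeta-\zeta).
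\]
This norm is prime to $m$. So $D_2$ has $O(H^\ve)$ roots modulo $m$, and (c) concerns $O(H^{3.9+\ve})$ points. The discarded lines therefore contribute $O(H^4/T)$ to \eqref{eq:goal}.

\medskip
\noindent(4) \emph{Summing along a good line.} Let $w=w_0+nt$ run over a remaining line on which $\lambda_t\neq0$, and fix a triple satisfying \eqref{eq:div}. We have $t\,\sigma_jw\equiv(\sigma_j\zeta-\zeta)\Delta_j\pmod w$, and $t$ is prime to $w$. By \eqref{eq:recip}, for odd $w$ on the line,
\[
S_j(w)=\mu_j(n)\leg w{\Delta_j'}_{\nu_j},
\]
where $\Delta_j'$ is the odd part of $\Delta_j$, and $\mu_j$ has period $Q_0Nt$ and is bounded by $1$.

Let $r$ be the product of the primes that divide $D_2$ exactly once and do not divide $R\,Nt\,D_1N\fm_3$. Let $\fr$ be the ideal divisor of $\Delta_2$ in $\CO_2$ of norm $r$. By (b) and (c),
\[
D_2/r\leq H^{0.4},\qquad H^{0.6}\leq r\leq D_2/N\fm_3\ll H^{1.9}T^2 .
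\]
Since $\fr\mid\Delta_2(w_0,t)$ and $\CO_2/\fr\cong\BZ/r\BZ$, there is $\theta\in\BZ$ with $w_0\equiv\theta t\pmod{\fr\CO}$. Lemma~\ref{lem:basic}(1) gives
\[
\leg{w_0+nt}{\fr\CO}_{\nu_2}=\leg t{\fr\CO}_{\nu_2}\leg{n+\theta}r .
\]
Thus $\psi(w)S(w)$ is the product of $\leg{n+\theta}r$ and five functions of $n$ bounded by $1$, with periods
\[
R\,Nt,\qquad N\fm_1,\qquad N\fm_2,\qquad\frac{D_1}{N\fm_1N\fm_2},\qquad\frac{D_2}r .
\]
When $S=S_2$ the middle three functions are constant. All five periods are prime to $r$ and are $O(H^{0.9}T^2)$.

Apply Lemma~\ref{lem:vdc} with $k=5$, $L\asymp H/T$ and $V\asymp H^{0.05}$. Since $\sqrt r/L\ll H^{-0.048}$, the sum over the part of the line inside $\Omega$ is
\[
\ll LH^{-0.048/32+\ve}=LH^{-0.0015+\ve}.
\]
There are $O(H^4/L)$ lines meeting $C$, each of weight $O((\log H)^3)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Sums over primes}
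We use \cite[Proposition 5.2]{FIMR}, which states the following. Let $a_\fn$ be complex numbers of modulus at most $1$, indexed by the nonzero ideals of $\CO$, and let $0<\vartheta,\theta<1$. Suppose that
\begin{align}
\label{eq:typeI}&\sum_{N\fn\leq X,\ \fd\mid\fn}a_\fn\ll X^{1-\vartheta+\ve}\quad\text{uniformly in }\fd,\\
\label{eq:typeII}&\sum_{N\fm\leq W}\sum_{N\fn\leq Z}\alpha_\fm\beta_\fn a_{\fm\fn}\ll(W+Z)^\theta(WZ)^{1-\theta+\ve}\quad\text{for all }|\alpha_\fm|,|\beta_\fn|\leq1 .
\end{align}
Then $\sum_{N\fn\leq X}a_\fn\Lambda(\fn)\ll X^{1-\frac{\vartheta\theta}{2+\theta}+\ve}$, where $\Lambda$ is the von Mangoldt function of $K$.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
We may assume that $|\phi|\leq1$, that $\phi$ is supported on normalized elements, and that it has a period $Q$ divisible by $Q_0$. Choose a positive multiple $m$ of $8$ with $\eta^m\equiv1\pmod Q$. Then $\phi S$ is invariant under multiplication by $\eta^m$, so we can define
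\[
a_{(w)}=\frac1{8m}\sum_{\xi\in\CO^\times/\eta^{m\BZ}}\phi(\xi w)S(\xi w).
\]
If $Nw=l$ is prime, then $a_{(w)}=f(l)/4$.

Proposition~\ref{prop:II} gives \eqref{eq:typeII} with $\theta=1/24$. The sum in \eqref{eq:typeI} is $(8m)^{-1}$ times the sum of $\phi S$ over the multiples of $\fd$ in
\[
\Omega=\{w:\ 0<Nw\leq X,\ 1\leq|w/\sigma_1w|<\eta^{2m}\}.
\]
This set lies in a cube with $H\asymp X^{1/4}$. It is defined by polynomial inequalities of bounded degree, so it meets each line in $O(1)$ intervals. If $N\fd\leq H^{1/100}$, we apply Proposition~\ref{prop:I} with $R=QN\fd$. Otherwise the trivial bound $O(X/N\fd)$ suffices. So \eqref{eq:typeI} holds with $\vartheta=1/4000$.

Now $\vartheta\theta/(2+\theta)=1/196000$. Higher prime powers and primes of higher degree contribute $O(X^{1/2+\ve})$, and there are four primes above each $l$. Partial summation completes the proof.
\end{proof}

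\section{The density theorems}

\subsection{The real case}
We begin with the conditions that are governed by number fields.

\begin{lem}\label{lem:cheb}
Let $w$ be normalized of prime norm $l$. Then $(2+\sqrt2)g\equiv u\pmod w$, and
\[
u\equiv1\ (\mathrm{mod}\ 8)\iff\leg{\sqrt2}w_2=1,\qquad g\equiv1\ (\mathrm{mod}\ 4)\iff\leg{1+\sqrt2}w_2=1 .
\]
Moreover, none of the numbers $\sqrt2$, $1+\sqrt2$, $\sqrt{2+\sqrt2}$, $\sqrt2\sqrt{2+\sqrt2}$ is a square in an abelian extension of $\BQ$.
\end{lem}

\begin{proof}
The congruence follows from $(2+\sqrt2)g=u+\eta(u+v\sqrt2)$. Quadratic reciprocity applied to \eqref{eq:uv} gives
\[
\leg vl=1,\qquad\leg ul=\leg{-2}u,\qquad\leg gl=\leg{-1}g .
\]
Since $u\equiv-v\sqrt2\pmod w$, the two equivalences follow. Each of the four listed numbers is totally real and has conjugates of both signs. Its square root then has both real and nonreal conjugates, which is impossible in an abelian field.
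\end{proof}

By Lemma~\ref{lem:cheb} and \eqref{eq:recip} we have $\leg gw_4\doteq\leg uw_4$. Together with \eqref{eq:hg} and Proposition~\ref{prop:identify}, this gives
\begin{equation}\label{eq:dictionary}
\leg{2h}g\doteq S_1S_2\ \text{ and }\ A\doteq S_2\quad\text{if } g\equiv1\ (\mathrm{mod}\ 4),\qquad B\doteq S_1\quad\text{if } u\equiv1\ (\mathrm{mod}\ 8).
\end{equation}
All congruence conditions on $u$, $g$ and $l=Nw$ are periodic in $w$. They can therefore be absorbed into the function $\phi$ of Theorem~\ref{thm:spin}.

\begin{thm}\label{thm:real}
Let $a$ and $q$ be coprime positive integers with $8\mid q$ and $a\equiv1\pmod8$. For $i\in\{0,1\}$, each of the conditions $t_2(l)=2^{i+1}$ and $t_2(2l)=2^{i+1}$ has density $2^{-i-1}$ among the primes $l\equiv a\pmod q$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cheb} and Chebotarev's theorem over $K$, each of the conditions $g\equiv1\pmod4$ and $u\equiv1\pmod8$ holds for half of the primes in the progression. By \eqref{eq:dictionary} and Theorem~\ref{thm:spin}, the signs $(-1)^{(l-1)/8}A(l)$ and $(-1)^{(l-1)/8}B(l)$ have mean zero on the respective halves. Now apply Proposition~\ref{prop:known}.
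\end{proof}

\subsection{The joint distribution}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
By Lemma~\ref{lem:cheb}, a prime $l\equiv1\pmod{16}$ lies in $\CP$ exactly when the conditions \eqref{eq:same} hold. So (1) follows from Proposition~\ref{prop:known}, Theorem~\ref{thm:crit} and Chebotarev's theorem.

For $l\in\CP$, Proposition~\ref{prop:known} and Theorem~\ref{thm:crit} give
\begin{equation}\label{eq:signs}
e_1=A,\qquad e_2=B,\qquad e_3=(-1)^{\frac{l-1}{16}}\leg{2h}g .
\end{equation}
By \eqref{eq:dictionary} and $S_j^2\doteq1$, we have on $\CP$
\[
e_2\doteq e_1e_3\doteq S_1,\qquad e_1\doteq e_2e_3\doteq S_2,\qquad e_3\doteq e_1e_2\doteq S_1S_2 .
\]
Hence (3) follows from Theorem~\ref{thm:spin}.

For (2) it remains to show that $e_1e_2e_3$ has mean zero on the primes of $\CP$ in the progression. By \eqref{eq:signs} and Lemma~\ref{lem:cheb},
\[
e_1e_2e_3=(-1)^{\frac{l-1}{16}}\leg uw_4\leg gw_4^{-1}=(-1)^{\frac{l-1}{16}}\leg{2+\sqrt2}w_4 .
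\]
The last symbol is the quadratic character of $\sqrt{2+\sqrt2}\in\BQ(\zeta_{16})$ at a prime above $w$. Membership of $\CP$ is decided by the quadratic character of $\sqrt2$. By Lemma~\ref{lem:cheb}, these two numbers are independent modulo squares in $\BQ(\zeta_{2q})$. Chebotarev's theorem over $\BQ(\zeta_{16})$ therefore shows that the mean is zero on each class modulo $2q$. All seven nontrivial products of $e_1,e_2,e_3$ thus have mean zero, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imag}]
The equivalence follows from Theorem~\ref{thm:crit} and Proposition~\ref{prop:known}(3). We have $t_2(-l)\neq8$ exactly when $l\in\CP$ and $e_3(l)=1$. By Theorem~\ref{thm:joint} these primes have density $1/4$.

If $e_3(l)=1$ and $e_1(l)=-1$, then $h_2(-l)=8$, so $t_2(-l)=16$ by Theorem~\ref{thm:crit}. If $e_3(l)=1$ and $e_2(l)=-1$, then $h_2(-2l)=8$, so $t_2(-2l)=8$. Each of these two cases has density $1/8$.
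\end{proof}

\subsection{Class groups and tame kernels}
In this subsection $l$ runs over all odd primes.

\begin{cor}\label{cor:class}
The primes $l$ with $16\mid h_2(-l)$ and $16\mid h_2(-2l)$ have density $1/64$.
\end{cor}

\begin{proof}
Such a prime is $\equiv1\pmod8$ by \cite[Proposition 3.6]{LOX}. Proposition~\ref{prop:known} gives $u\equiv1\pmod8$ and $4\mid v$, so $l\equiv1\pmod{16}$ and $l\in\CP$. On $\CP$ the two conditions say that $e_1=e_2=1$. By Theorem~\ref{thm:joint} the density is $\frac18\cdot\frac2{16}$.
\end{proof}

\begin{cor}\label{cor:K2}
Let $F=\BQ(\sqrt{-2l})$. The primes $l$ for which $K_2(\CO_F)$ has an element of order $8$ have density $1/32$.
\end{cor}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $F$ unramified outside $2$. By Tate and Soul\'e \cite{Tat,Sou}, $K_2(\CO_F)/8\cong H^2(G,\mu_8^{\otimes2})$. Odd squares are $\equiv1\pmod8$, so $\mu_8^{\otimes2}\cong\BZ/8\BZ$. Leopoldt's conjecture holds for $F$, so $H^2(G,\BQ_2/\BZ_2)=0$. Hence
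\[
K_2(\CO_F)/8\cong H^1(G,\BQ_2/\BZ_2)/8\cong\mathrm{Hom}(\CT_2(F),\BQ_2/\BZ_2)/8 .
\]
The condition is therefore equivalent to $8\mid t_2(-2l)$. By \cite[\S3.1]{LOX} and the $2$-rank formula there, this forces $l\equiv1\pmod{16}$. By Theorem~\ref{thm:imag} the density is $\frac18\cdot\frac14$.
\end{proof}

\begin{remark}
Algebraic criteria for the $8$-rank of tame kernels of quadratic fields have been studied before, notably by Qin \cite{Qin}. The contribution of Corollary~\ref{cor:K2} is the density.
\end{remark}

\end{document}
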